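\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Two-Way Choice-Based Matching Markets:\\ One Half Is the Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of revenue maximization in two-way choice-based matching markets. In these markets, every agent can both answer and send requests under Multinomial Logit (MNL) preferences, rewards are pairwise, and the platform decides who acts when. We give a polynomial-time policy that earns half the reward of an optimal fully adaptive policy. It has three rounds, fixes all menus in advance, and never filters a request. Under the Unique Games Conjecture, any factor above $1/2$ is NP-hard to attain, even with unit rewards. The guarantee known for one-way markets therefore survives in this more general model, where it is best possible.

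We also improve the guarantees for the two existing models in which the initiating side is not prescribed. For the fully adaptive model of El Housni, Hennebelle and Torrico with pairwise rewards, we prove the same hardness result and give a factor of $1/3$. The factor approaches the optimal $1/2$ when every compatible pair has a party who is nearly certain to accept the other. For the simultaneous model, we raise the best known factor from $1/4$ to $1/2-\eps$, with cardinality constraints on both sides.
\end{abstract}

\tableofcontents

\section{Introduction}

A platform for freelancing, carpooling or dating cannot assign partners. It decides what each user sees, and it earns revenue only when two users pick each other. On many such platforms, either party may make the first move. A freelancer can answer an invitation or apply for a job, and a client can answer an application or send an invitation. The platform then has to decide who approaches whom and in what order, in addition to designing menus.

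\paragraph{Algorithmic work in choice-based matching markets.}
Most of the theory fixes the direction of play. In the model of \citet{Ashlagi22}, customers send requests and suppliers answer them. \citet{Torrico26} obtained a $(1-\frac1e)$-approximation for supplier-specific rewards, and \citet{NST} obtained a $\frac12$-approximation for arbitrary pairwise rewards. Fixing the direction has a price: \citet{EHT} showed that it can cost half of the optimal number of matches. With pairwise rewards, paying this price and then running a one-way algorithm leads to a factor of $\frac14$.

\paragraph{Informal contributions.}
We show that the two losses do not have to compound. The one-way analysis loses its factor of two only at agents who receive many requests. These agents have little need to initiate, so they can safely act last. Acting in the wrong order loses a factor of two only among lightly loaded agents, for whom the one-way analysis is nearly exact. A simple random schedule balances the two effects at every load and attains $\frac12$ overall. We then prove that no efficient policy does better.

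\subsection{Model description: Two-way matching}\label{sec:model}

\paragraph{High-level setting.}
The agents are divided into customers $\cC$ and suppliers $\cS$. An \emph{arc} is an ordered pair $(a,b)$ of agents on opposite sides, and it carries three nonnegative rational parameters:
\begin{itemize}
\item the weight $u_{ab}$ that $a$ gives to $b$ when deciding whom to approach;
\item the weight $w_{ab}$ that $b$ gives to a request from $a$;
\item the reward $r_{ab}$ collected when $b$ accepts that request.
\end{itemize}
We write $\hat w_{ab}=w_{ab}/(1+w_{ab})$. Every agent has one \emph{session}, and sessions take place one at a time. A session consists of the supplier's step of \citet{NST}, followed by their customer's step.

\paragraph{Step 1: Responding.}
The \emph{inbox} of agent $b$ is the set of agents who sent her a request before her session. The platform displays a subset $T$ of this inbox. She accepts $a\in T$ with probability $w_{ab}/(1+\sum_{c\in T}w_{cb})$, in which case $a$ and $b$ are matched. With the remaining probability, she accepts nobody.

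\paragraph{Step 2: Browsing.}
If $b$ has accepted nobody, the platform offers her a menu $M$ of agents on the opposite side. She sends a request to $c\in M$ with probability $u_{bc}/(1+\sum_{d\in M}u_{bd})$, and otherwise takes the outside option. A request to an agent whose session is over simply expires. Since each agent accepts or sends at most one request in total, the accepted requests form a matching.

\paragraph{Objective.}
A policy chooses the next agent and all displayed sets, possibly at random and as a function of everything observed so far. Its expected total reward is denoted by $\rev(\cdot)$, and $\opt$ is the maximum over all policies. A policy is \emph{static} if the order and the menus are drawn before any choice is observed. It is \emph{inclusive} if it always displays the entire inbox. It is \emph{one-way} if one side of the market finishes before the other begins.

\paragraph{Relation to existing models.}
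The two-way model is formulated here. Three models from the literature are relevant to it.
\begin{itemize}
\item \emph{The one-way model} is the special case in which suppliers have zero browsing weights. Static inclusive policies then give the inclusive model of \citet{NST}. Static policies that may filter give their customized model, and arbitrary policies give the model of \citet{AE25}.

\item \emph{The single-menu model} is the fully adaptive model of \citet{EHT}, taken here with MNL preferences and pairwise rewards $r_{ab}=r_{ba}$. Agent $a$ has one weight $v_{ab}$ for each $b$. Her session consists of one MNL choice, from a menu that may mix earlier requesters with other agents. A match is a mutual choice. Call a pair \emph{compatible} if $v_{ab}v_{ba}>0$. The \emph{eagerness} of an instance is
\[
\kappa=\min_{\{a,b\}\text{ compatible}}\ \max\left\{\frac{v_{ab}}{1+v_{ab}},\frac{v_{ba}}{1+v_{ba}}\right\}.
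\]
Thus, each compatible pair has a party who picks the other with probability at least $\kappa$ when offered nobody else.

\item \emph{The simultaneous model} of \citet{Ahmed22}, also called fully static, fixes the menus of both sides before anyone chooses. It is stated formally in Section~\ref{sec:sim}.
\end{itemize}

\subsection{Previous work and open questions}

\paragraph{One-way markets.}
\citet{NST} construct an inclusive solution worth half of the customized optimum. They also show that the ratio between these two optima can approach $2$, and ask whether the factor $\frac12$ is tight. \citet{AE25} obtain $\frac12-\eps$ against adaptive policies and prove APX-hardness. \citet{EH26} obtain $\frac12$ against the same benchmark, allowing cardinality constraints.

\paragraph{Markets without a prescribed direction.}
For unit rewards and a broad class of choice models, \citet{EHT} give a $\frac14$-approximation in the single-menu model. Their algorithm reduces to one-way policies, and they prove that the factor of two lost in this reduction is unavoidable. For the simultaneous MNL model they obtain $0.067$. \citet{EH26} recently improved the latter factor to $\frac14$, with pairwise rewards and cardinality constraints.

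\paragraph{Challenges.}
This leaves two questions.
\begin{itemize}
\item \emph{Must the losses compound?} Without a prescribed direction, existing methods lose a factor of two twice. Is the second loss inherent?
\item \emph{Are any of these guarantees tight?} The results above give no matching computational lower bound for an MNL matching market with pairwise rewards.
\end{itemize}

\subsection{Main contributions}

\paragraph{Main result 1: The threshold for two-way markets.}
Sections~\ref{sec:alg} and~\ref{sec:hard} answer both questions for the two-way model.

\begin{theorem}\label{thm:alg}
In the two-way model, a randomized static inclusive policy with expected reward at least $\frac12\cdot\opt$ can be computed in polynomial time. The policy has three rounds, and the sessions within a round can take place in parallel.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture, and fix $\eps>0$. It is NP-hard to approximate $\opt$ in the two-way model within factor $\frac12+\eps$, even with unit rewards. Moreover, no polynomial-time policy attains this factor unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Both statements also hold in the single-menu model, even for instances with eagerness at least $\kappa_0$, for any fixed $\kappa_0<1$.
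\end{theorem}

In particular, more rounds, adaptivity and filtering cannot improve the worst-case guarantee of an efficient platform. We also show that the gap between $\opt$ and static inclusive policies is exactly $2$, and that it is exactly $4$ when they must be one-way (Corollary~\ref{cor:gap}).

\paragraph{Main result 2: The single-menu and simultaneous models.}
The same relaxation gives the following guarantee. By Theorem~\ref{thm:hard}, it is asymptotically optimal as $\kappa\to1$.

\begin{theorem}\label{thm:single}
In the single-menu model with pairwise rewards, there is a randomized polynomial-time policy whose expected reward is at least $\max\{\frac13,\frac\kappa2\}$ times the optimum.
\end{theorem}

The second factor of two can also be removed in the simultaneous model, by a different argument.

\begin{theorem}\label{thm:sim}
The simultaneous model, with pairwise rewards and cardinality constraints on both sides, admits a randomized $(\frac12-\eps)$-approximation. The running time is polynomial in the input size and in $1/\eps$.
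\end{theorem}

\paragraph{Scope.}
Our hardness result relies on the freedom to choose the order of play, so it does not settle the tightness question for one-way markets. For general single-menu instances, we locate the threshold only within $[\frac13,\frac12]$.

\subsection{Related work}

\paragraph{Threshold arguments.}
We truncate rewards at a fixed point, as do \citet{NST} and \citet{EH26}. The device is familiar from prophet inequalities \citep{SC84}. Lemma~\ref{lem:inbox} is the argument of \citet{NST}, with independence weakened to a correlation inequality. Lemma~\ref{lem:card} is a form of the cardinality-constrained threshold bounds of \citet{Goyal23} and \citet{EH26}. We prove both lemmas for completeness. The relaxation of Section~\ref{sec:sim} follows the use of configuration programs in assignment problems \citep{FGMS11}.

\paragraph{Order of play.}
\citet{KS21} study which side should initiate in an equilibrium search model, and \citet{AS23} study two-sided assortments with exogenous online arrivals. Our lower bound rests on the hardness of ordering problems, established by \citet{GHMRC} under the conjecture of \citet{Khot02}. A recent preprint announces a proof of this conjecture \citep{OpenAI26}. We keep it as an explicit assumption.

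\section{Three-Round Policies}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. Section~\ref{sec:lp} bounds every adaptive policy by a compact linear program. Section~\ref{sec:inbox} analyzes a single inbox, and Section~\ref{sec:policy} presents the schedule. Section~\ref{sec:related} derives the exact gaps and Theorem~\ref{thm:single}.

\subsection{Upper-bounding adaptive policies}\label{sec:lp}

Consider the following program, in which $x_{ab}$ represents the probability that $a$ sends a request to $b$:
\begin{equation}\tag{LP}\label{lp}
\begin{array}{lll}
\max & \sum_{(a,b)} r_{ab}\hat w_{ab}x_{ab}\\[3pt]
\text{s.t.} & Y_b=\sum_a \hat w_{ab}x_{ab} & \text{for every agent } b,\\[3pt]
& z_a+Y_a+\sum_b x_{ab}=1,\quad z_a\ge0\qquad & \text{for every agent } a,\\[3pt]
& 0\le x_{ab}\le u_{ab}z_a & \text{for every arc } (a,b).
\end{array}
\end{equation}
We refer to $Y_b\in[0,1]$ as the \emph{load} of agent $b$. The program has no variables for the order of play.

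\begin{lemma}\label{lem:ub}
$\opt\le\opt\eqref{lp}$.
\end{lemma}

\begin{proof}
Fix a policy. Let $x^\circ_{ab}$ be the probability that $a$ sends a request to $b$, and let $y_{ab}$ be the probability that this request is sent and accepted. Let $z^\circ_a$ be the probability that $a$ reaches step~2 and takes the outside option.

For any history and menu, $a$ picks $b$ with at most $u_{ab}$ times the probability of the outside option. For any history and displayed set, $b$ accepts $a$ with probability at most $\hat w_{ab}$. Finally, the possible outcomes of a session are disjoint events. Therefore,
\begin{equation}\label{eq:three}
x^\circ_{ab}\le u_{ab}z^\circ_a,\qquad y_{ab}\le\hat w_{ab}x^\circ_{ab},\qquad z^\circ_a+\sum_b y_{ba}+\sum_b x^\circ_{ab}\le1.
\end{equation}
Set $x_{ab}=y_{ab}/\hat w_{ab}$, with $x_{ab}=0$ when $w_{ab}=0$. Set $Y_a=\sum_b y_{ba}$ and $z_a=1-Y_a-\sum_bx_{ab}$. Then $x_{ab}\le x^\circ_{ab}$ and $z_a\ge z^\circ_a$, so this point is feasible. Its value $\sum r_{ab}y_{ab}$ is the expected reward of the policy.
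\end{proof}

\subsection{Truncation and the reward of a single inbox}\label{sec:inbox}

\paragraph{Thresholds.}
Fix an optimal solution $(x,Y,z)$ to \eqref{lp}. For each agent $b$, let $\rho_b\ge0$ solve
\begin{equation}\label{eq:rho}
\rho_b=\sum_a\hat w_{ab}x_{ab}\,[r_{ab}-\rho_b]^+.
\end{equation}
The right-hand side is continuous, nonincreasing and piecewise linear in $\rho_b$. Hence the solution is unique and can be found by sorting. Since $r_{ab}\le\rho_b+[r_{ab}-\rho_b]^+$, the arcs entering $b$ contribute at most $Y_b\rho_b+\rho_b$ to the objective. Consequently,
\begin{equation}\label{eq:split}
\opt\eqref{lp}\le\sum_b\rho_b+\sum_bY_b\rho_b.
\end{equation}
A one-way analysis would now replace $Y_b$ by $1$. We keep the two sums separate, and collect each in a different round.

\paragraph{Menus.}
Let $T_b=\{a:r_{ab}>\rho_b\}$. Put $\tilde x_{ab}=x_{ab}$ if $a\in T_b$, and $\tilde x_{ab}=0$ otherwise. Define
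\[
\xi_{ab}=\frac{\tilde x_{ab}}{1-Y_a}.
\]
When $Y_a=1$ we have $x_{a\cdot}=0$, and we set $\xi_{a\cdot}=0$.

We use a standard fact about MNL choice; see \citet{Topaloglu13}, \citet{GRS15}, or \citet[Sec.~3.1.1]{NST}. Suppose that $q\ge0$ satisfies $\sum_cq_c\le1$ and $q_b\le u_{ab}(1-\sum_cq_c)$ for all $b$. Then one can compute, in polynomial time, a random menu from which $a$ picks each $b$ with probability exactly $q_b$. We say that this menu \emph{implements} $q$.

The vector $\tilde x_{a\cdot}$ meets these conditions, since $1-\sum_c\tilde x_{ac}\ge z_a$. So does $\xi_{a\cdot}$, since for $Y_a<1$,
\[
1-\sum_c\xi_{ac}\ge\frac{z_a}{1-Y_a}\qquad\text{and}\qquad \xi_{ab}\le u_{ab}\cdot\frac{z_a}{1-Y_a}.
\]

\paragraph{Dependent requests.}
Requests that reach the last round of our policy are not independent. Call a family of indicators $(I_a)$ \emph{repelling} if
\begin{equation}\label{eq:repel}
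\ex{I_a\psi}\ge\ex{I_a}\cdot\ex{\psi}
\end{equation}
for every $a$ and every nonincreasing function $\psi$ of the other indicators. Independent indicators are repelling.

\begin{lemma}\label{lem:inbox}
Suppose that the inbox of $b$ is a random subset of $T_b$. Suppose also that its indicators $(I_a)_{a\in T_b}$ are repelling and satisfy $\ex{I_a}\ge x_{ab}$. Then displaying the entire inbox yields an expected reward of at least $\rho_b$.
\end{lemma}

\begin{proof}
Let $W=\sum_cw_{cb}I_c$ and $W_{-a}=W-w_{ab}I_a$. Agent $b$ accepts nobody with probability $\mu_0=\ex{1/(1+W)}$. She accepts $a\in T_b$ with probability
\[
\mu_a=\ex{\frac{w_{ab}I_a}{1+w_{ab}+W_{-a}}}\ge\hat w_{ab}\,\ex{\frac{I_a}{1+W_{-a}}}\ge\hat w_{ab}x_{ab}\,\ex{\frac1{1+W_{-a}}}\ge\hat w_{ab}x_{ab}\,\mu_0.
\]
The first inequality uses $1+w_{ab}+W_{-a}\le(1+w_{ab})(1+W_{-a})$, and the second uses \eqref{eq:repel}. By \eqref{eq:rho},
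\[
\sum_{a\in T_b}r_{ab}\mu_a=\rho_b(1-\mu_0)+\sum_{a\in T_b}(r_{ab}-\rho_b)\mu_a\ge\rho_b(1-\mu_0)+\rho_b\mu_0=\rho_b.\qedhere
\]
\end{proof}

\subsection{Final algorithm and its analysis}\label{sec:policy}

\paragraph{Algorithm.}
The policy $\Pi_\cC$ begins with the following independent draws. Each agent $a$ receives a random menu that implements $\xi_{a\cdot}$. Each customer $i$ is \emph{deferred} with probability $Y_i$. The sessions are then held in three rounds:
\begin{enumerate}
\item the customers who are not deferred;
\item all suppliers;
\item the deferred customers.
\end{enumerate}
Every agent sees her entire inbox and, if she accepts nobody, her menu. Each round involves only one side of the market, so its sessions do not interact.

The policy $\Pi_\cS$ is defined by exchanging the two sides. Our algorithm runs each of these two policies with probability $\frac12$.

\paragraph{Analysis.}
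The main step is the following bound.

\begin{lemma}\label{lem:main}
$\rev(\Pi_\cC)\ge\sum_{j\in\cS}\rho_j+\sum_{i\in\cC}Y_i\rho_i$.
\end{lemma}

\begin{proof}
We attribute the reward of a match to the agent who accepts the request.

\emph{Suppliers.} A customer in round~1 has an empty inbox. Hence customer $i$ sends a round-1 request to supplier $j$ with probability $(1-Y_i)\xi_{ij}=\tilde x_{ij}$, independently of the other customers. By Lemma~\ref{lem:inbox}, supplier $j$ collects at least $\rho_j$.

\emph{Customers.} Fix a customer $i$ with $Y_i>0$, and condition on her being deferred. The round-1 outcomes of the other customers keep their distributions and remain independent. Supplier $j$ therefore accepts some request with probability at most
\[
\sum_{k\ne i}\hat w_{kj}\tilde x_{kj}\le Y_j.
\]
Let $I_j$ indicate that $j$ sends a request to $i$. The menu of $j$ is independent of whether she reaches step~2, so
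\[
\ex{I_j}\ge(1-Y_j)\xi_{ji}=\tilde x_{ji}.
\]
In addition, $I_j=0$ for $j\notin T_i$.

The indicators $I_j$ are dependent, because a customer who approaches one supplier cannot approach another. However, given the round-1 outcomes, they are independent. Moreover, a supplier $j$ with inbox $B$ requests $i$ with probability $\xi_{ji}/(1+\sum_{k\in B}w_{kj})$, which is nonincreasing in $B$. The next claim, proved in Appendix~\ref{app:repel}, shows that this form of dependence is harmless.

\begin{claim}\label{clm:repel}
Suppose that customers independently join at most one supplier inbox each. Suppose that, given these inboxes, the indicators $(I_j)_{j\in\cS}$ are independent and $\Pr[I_j=1]$ is a nonincreasing function of the inbox of $j$. Then $(I_j)_{j\in\cS}$ is repelling.
\end{claim}

By Lemma~\ref{lem:inbox}, customer $i$ collects at least $\rho_i$ conditional on being deferred. That event has probability $Y_i$.
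\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Add the bound of Lemma~\ref{lem:main} to its counterpart for $\Pi_\cS$. Together with \eqref{eq:split} and Lemma~\ref{lem:ub}, this gives
\[
\rev(\Pi_\cC)+\rev(\Pi_\cS)\ge\sum_b\rho_b+\sum_bY_b\rho_b\ge\opt\eqref{lp}\ge\opt.
\]
The linear program, the thresholds and the menu distributions are all computed in polynomial time.
\end{proof}

In a one-way instance, every customer has $Y_i=\rho_i=0$. Then $\Pi_\cC$ defers nobody, and by \eqref{eq:split} it earns $\frac12\cdot\opt$ on its own. This recovers the guarantee of \citet{NST}.

\subsection{Related results}\label{sec:related}

Let $\Pi'_\cC$ be the one-way policy in which all customers go first, with independent menus implementing $\tilde x_{i\cdot}$, and each supplier then sees only her inbox. Define $\Pi'_\cS$ symmetrically. By Lemma~\ref{lem:inbox},
\begin{equation}\label{eq:oneway}
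\rev(\Pi'_\cC)+\rev(\Pi'_\cS)\ge\sum_b\rho_b.
\end{equation}
The \emph{gap} of a class of policies is the supremum, over all instances, of the ratio between $\opt$ and the best reward in the class.

\begin{corollary}\label{cor:gap}
In the two-way model, the gap of static inclusive policies is $2$. The gap of one-way static inclusive policies is $4$.
\end{corollary}

\begin{proof}
The first upper bound is Theorem~\ref{thm:alg}. The second follows from \eqref{eq:oneway}, since $\opt\le2\sum_b\rho_b$.

\citet{NST} give one-way instances in which the customized optimum is arbitrarily close to twice the inclusive optimum. Changing the order does not help a static inclusive policy there, because a request that arrives late expires. This proves the first lower bound. For the second, take two disjoint copies of such an instance and exchange the sides in one copy. A one-way policy earns nothing in one of the two copies.
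\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
In the single-menu model, say that $a$ \emph{requests} $b$ if she chooses $b$ before the session of $b$. Let $z^\circ_a$ denote the probability that $a$ takes the outside option under an optimal policy.

\emph{The factor $\frac13$.} Set $u_{ab}=v_{ab}$ and $w_{ab}=v_{ba}$. The inequalities \eqref{eq:three} hold for the same reasons as before, so \eqref{lp} bounds the optimum. The policies $\Pi'_\cC$ and $\Pi'_\cS$ ask each agent for only one choice, so \eqref{eq:oneway} holds as well.

Define a third policy $\Pi'_0$, in which every agent $a$ on either side is independently deferred with probability $Y_a$. The agents who are not deferred go first, with independent menus implementing $\xi_{a\cdot}$. Each deferred agent then sees only her inbox. Conditional on $b$ being deferred, the agents $a$ request her independently, with probabilities $\tilde x_{ab}$. Lemma~\ref{lem:inbox} gives $\rev(\Pi'_0)\ge\sum_bY_b\rho_b$. By \eqref{eq:split}, a uniform choice among the three policies earns a third of the optimum.

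\emph{The factor $\frac\kappa2$.} Orient each compatible pair as an arc $(a,b)$ with $v_{ba}/(1+v_{ba})\ge\kappa$. Consider \eqref{lp} on these arcs only, with $u_{ab}=v_{ab}$ and with every $\hat w_{ab}$ replaced by $1$.

This program also bounds the optimum. Indeed, let $x_{ab}$ be the probability that an optimal policy matches $a$ with $b$, whoever initiates. A match requires $a$ to choose $b$, so $x_{ab}\le v_{ab}z^\circ_a$. An agent who takes the outside option is unmatched, so $z^\circ_a+\sum_bx_{ba}+\sum_bx_{ab}\le1$. Hence $x$ extends to a feasible solution with the same reward.

Solve this program, define $\rho$ and $\xi$ as before, and use the three-round schedules with the following sessions. An agent with a nonempty inbox is shown only its member of highest reward, whom she picks with probability at least $\kappa$. An agent with an empty inbox is shown her menu.

A round-2 agent $j$ has an empty inbox with probability at least $1-Y_j$, also conditional on any one agent being deferred. Her request probabilities are nonincreasing in her inbox. Thus, as in Lemma~\ref{lem:main}, each inbox of round~2 or~3 has repelling indicators with $\ex{I_a}\ge x_{ab}$ for $a\in T_b$.

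Let $\mu_0$ be the probability that such an inbox is empty. By \eqref{eq:repel}, it equals $\{a\}$ with probability at least $x_{ab}\mu_0$. Its highest reward therefore has expectation at least
\[
\rho_b(1-\mu_0)+\sum_{a\in T_b}(r_{ab}-\rho_b)x_{ab}\mu_0=\rho_b.
\]
The bound of Lemma~\ref{lem:main} now holds with an extra factor of $\kappa$, and we conclude as in Theorem~\ref{thm:alg}. Since $\kappa$ is known from the input, we run whichever algorithm has the better guarantee.
\end{proof}

\section{A Matching Hardness Result}\label{sec:hard}

This section proves Theorem~\ref{thm:hard} by a reduction from Maximum Acyclic Subgraph. Section~\ref{sec:construct} builds a market in which being bipartite offers no help in finding a good order. Section~\ref{sec:hardanalysis} shows that adaptivity and reversed requests do not help either.

\subsection{The construction}\label{sec:construct}

\paragraph{Source problem.}
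Consider a directed graph on a vertex set $V$, with weights $\omega_{gh}\ge0$ that sum to $1$. The \emph{value} of an ordering of $V$ is the total weight of the arcs $(g,h)$ in which $g$ precedes $h$.

\begin{theorem}[\citealp{GHMRC}]\label{thm:mas}
Assume the Unique Games Conjecture. For every fixed $\gamma>0$, it is NP-hard to distinguish YES instances, where some ordering has value at least $1-\gamma$, from NO instances, where every ordering has value at most $\frac12+\gamma$.
\end{theorem}

Fix a small rational $\gamma>0$. We first remove loops and two-cycles by setting $\omega'_{gh}=\omega_{gh}-\min\{\omega_{gh},\omega_{hg}\}$. Every ordering misses at least half of the removed weight. Hence, if more than $2\gamma$ is removed, we can answer NO at once.

Otherwise, $\omega'$ has total weight at least $1-2\gamma$, and a YES instance has an ordering of $\omega'$-value at least $1-3\gamma$. In a NO instance, the values of an ordering and its reverse add up to the total weight. Therefore,
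\begin{equation}\label{eq:range}
\text{in a NO instance, every ordering has $\omega'$-value in } \left[\tfrac12-3\gamma,\ \tfrac12+\gamma\right].
\end{equation}

\paragraph{The market.}
Choose an integer $K\ge1$ such that $\hat K=K/(K+1)\ge\kappa_0$, and let $N=\lceil2|V|/\gamma\rceil$. Each vertex has $N$ customer copies and $N$ supplier copies. For a copy $a$ of $g$ and a copy $b$ of $h$ on opposite sides, define
\[
c_{ab}=\frac{\omega'_{gh}}{2N^2}.
\]
Then $\sum_{(a,b)}c_{ab}\le1$, and at most one of $c_{ab}$ and $c_{ba}$ is positive. Whenever $c_{ab}>0$, set
\[
v_{ab}=\gamma c_{ab}\qquad\text{and}\qquad v_{ba}=K.
\]
All other weights are $0$, and all rewards are $1$. This is a single-menu instance with eagerness $\hat K$. Setting $u_{ab}=v_{ab}$ and $w_{ab}=v_{ba}$ gives a two-way instance. The analysis below applies to both.

The \emph{forward weight} of an ordering of the agents is the sum of $c_{ab}$ over all arcs in which $a$ precedes $b$. The following claim is proved in Appendix~\ref{app:order}.

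\begin{claim}\label{clm:order}
In a NO instance, every ordering of the agents has forward weight at most $\frac12+5\gamma$.
\end{claim}

\subsection{Analysis}\label{sec:hardanalysis}

\begin{lemma}\label{lem:yes}
In a YES instance, $\opt\ge\gamma\hat K(1-5\gamma)$.
\end{lemma}

\begin{proof}
Order the agents according to an ordering of $V$ with $\omega'$-value at least $1-3\gamma$. The forward weight is then at least $1-3\gamma$. Show an agent with a nonempty inbox only that inbox. Show any other agent $a$ the menu $\{b:c_{ab}>0\}$.

Draw in advance, independently, the choice that each agent would make from this menu. Fix a forward arc $(a,b)$ with $c_{ab}>0$. Agent $a$ draws $b$ with probability at least $\gamma c_{ab}/(1+\gamma)$. All other agents draw the outside option with probability at least $1-\gamma$. When both events occur, the inbox of $b$ is $\{a\}$, and she accepts with probability $\hat K$. Summing over forward arcs,
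\[
\opt\ge\gamma\hat K\cdot\frac{1-\gamma}{1+\gamma}\cdot(1-3\gamma)\ge\gamma\hat K(1-5\gamma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
In a NO instance, $\opt\le\gamma\hat K(\frac12+6\gamma)$.
\end{lemma}

\begin{proof}
Fix a policy and an arc $(a,b)$ with $c_{ab}>0$. These two agents can be matched in two ways.

Suppose first that $a$ initiates. Whether $a$ precedes $b$ is already determined when the session of $a$ begins. Given any history, $a$ requests $b$ with probability at most $\gamma c_{ab}$, and $b$ later accepts with probability at most $\hat K$. Such a match therefore has probability at most $\gamma\hat Kc_{ab}\Pr[a\text{ precedes }b]$. Claim~\ref{clm:order} applies to every realized order of the sessions. Hence these matches contribute at most $\gamma\hat K(\frac12+5\gamma)$ in total.

Suppose next that $b$ initiates. Her request is accepted with probability at most $\gamma c_{ab}\le\gamma/(2N^2)$. There are $2N|V|$ agents, and each sends at most one request. Hence these matches contribute at most $\gamma|V|/N\le\gamma^2/2\le\gamma^2\hat K$.
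\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\gamma$ such that $(\frac12+6\gamma)/(1-5\gamma)<\frac12+\eps$. The market has polynomial size. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a $(\frac12+\eps)$-approximation of $\opt$ separates the two cases of Theorem~\ref{thm:mas}.

Now suppose that a polynomial-time policy attains this factor. Its expected reward on YES instances exceeds the bound of Lemma~\ref{lem:no} by a positive constant. The reward of a single run is at most the number of agents. Therefore, polynomially many simulated runs separate the two cases with high probability.
\end{proof}

\section{The Simultaneous Model}\label{sec:sim}

This section proves Theorem~\ref{thm:sim}. The idea is to let the relaxation select entire customer menus, so that rounding loses a factor of two on the suppliers' side only. Section~\ref{sec:simlp} presents the relaxation, and Section~\ref{sec:simround} rounds it.

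\subsection{A configuration relaxation}\label{sec:simlp}

\paragraph{The problem.}
Customer $i$ has weights $u_{ij}$ and supplier $j$ has weights $w_{ij}$. Each agent $a$ has a positive integer bound $k_a$ on her menu size. Taking $k_a$ to be the size of the opposite side removes the constraint. Write $u_i(M)=\sum_{j\in M}u_{ij}$ and $w_j(M)=\sum_{i\in M}w_{ij}$. We seek menus with $|M_a|\le k_a$ that maximize
\[
\sum_{(i,j):\ j\in M_i,\ i\in M_j}r_{ij}\cdot\frac{u_{ij}}{1+u_i(M_i)}\cdot\frac{w_{ij}}{1+w_j(M_j)}.
\]
Denote the optimal value by $\opt^{\mathrm{sim}}$.

\paragraph{Configurations.}
Fix a rational $\eps\in(0,\frac12)$, and let $m=|\cS|$. The \emph{scales} of customer $i$ are $1,1+\eps,(1+\eps)^2,\dots$, up to the first one that is at least $1+u_i(\cS)$. A \emph{configuration} of $i$ is a pair $(M,D)$, where $D$ is a scale, $M\subseteq\cS$, $|M|\le k_i$, and
\begin{equation}\label{eq:conf}
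\sum_{j\in M}\left\lfloor\frac{m\,u_{ij}}{\eps D}\right\rfloor\le\frac{m(D-1)}{\eps D}.
\end{equation}
Condition \eqref{eq:conf} holds whenever $1+u_i(M)\le D$. Conversely, rounding loses at most $\eps D/m$ per supplier, so every configuration satisfies
\begin{equation}\label{eq:confub}
1+u_i(M)\le(1+\eps)D.
\end{equation}

\paragraph{The linear relaxation.}
Let $g_{ijD}=r_{ij}u_{ij}/D$, and consider the program
\begin{equation}\tag{CLP}\label{clp}
\begin{array}{lll}
\max & \displaystyle\sum_{i,j,D}\frac{w_{ij}\,g_{ijD}}{1+w_{ij}}\,s_{ijD}\\[12pt]
\text{s.t.} & \lambda_i\text{ is a distribution over the configurations of }i\quad & \text{for all } i,\\[4pt]
& \displaystyle0\le s_{ijD}\le\sum_{M\ni j}\lambda_i(M,D) & \text{for all } i,j,D,\\[12pt]
& \displaystyle\sum_{i,D}\frac{w_{ij}+1/k_j}{1+w_{ij}}\,s_{ijD}\le1 & \text{for all } j.
\end{array}
\end{equation}

\begin{lemma}\label{lem:clp}
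$\opt\eqref{clp}\ge\opt^{\mathrm{sim}}/(1+\eps)$. Moreover, \eqref{clp} can be solved in time polynomial in the input size and in $1/\eps$.
\end{lemma}

\begin{proof}
Take optimal menus. Deleting offers that are not reciprocated can only increase the reward, so assume that $j\in M_i$ if and only if $i\in M_j$. Let $D_i$ be the smallest scale with $D_i\ge1+u_i(M_i)$, and put $\lambda_i(M_i,D_i)=1$. For $i\in M_j$, set
\[
s_{ijD_i}=\frac{1+w_{ij}}{1+w_j(M_j)}\le1,
\]
and set all other variables to zero. The left-hand side of the constraint of supplier $j$ is $(w_j(M_j)+|M_j|/k_j)/(1+w_j(M_j))\le1$. Since $D_i\le(1+\eps)(1+u_i(M_i))$, the objective is at least $\opt^{\mathrm{sim}}/(1+\eps)$.

To solve the program, represent the configurations of $i$ as source--sink paths in an acyclic network. The first arc chooses $D$, and each later layer decides whether to include one supplier. A node records $D$, the layer, the number of suppliers included so far, and their rounded total in \eqref{eq:conf}. This total is an integer that is at most $m/\eps$, so the network has polynomial size.

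Distributions $\lambda_i$ correspond to unit flows. The sum $\sum_{M\ni j}\lambda_i(M,D)$ is the flow through the arcs that include $j$ at scale $D$. This gives an equivalent linear program of polynomial size, and a path decomposition recovers each $\lambda_i$.
\end{proof}

\subsection{Final algorithm and its analysis}\label{sec:simround}

\paragraph{Algorithm.}
Solve \eqref{clp}. For each supplier $j$, compute the unique $\theta_j\ge0$ such that
\begin{equation}\label{eq:theta}
\theta_j=\sum_{i,D}\frac{s_{ijD}\,\sigma_{ijD}}{1+w_{ij}},\qquad\text{where}\quad\sigma_{ijD}=\left[w_{ij}g_{ijD}-\theta_j\left(w_{ij}+\frac1{k_j}\right)\right]^+.
\end{equation}
Independently for each customer $i$, sample $(M_i,D_i)$ from $\lambda_i$ and offer her $M_i$. For each supplier $j$, let
\[
A_j=\{i:\ j\in M_i\text{ and }\sigma_{ijD_i}>0\},
\]
and offer her any subset $M_j\subseteq A_j$ of size $\min\{k_j,|A_j|\}$. All randomness is internal to the algorithm, so the menus are fixed before any agent chooses.

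\paragraph{Analysis.}
Define the nominal reward of supplier $j$ by
\[
R_j=\frac{\sum_{i\in M_j}w_{ij}\,g_{ijD_i}}{1+w_j(M_j)}.
\]
By \eqref{eq:confub}, the true reward of our menus is at least $\sum_jR_j/(1+\eps)$.

\begin{lemma}\label{lem:card}
$\ex{R_j}\ge\theta_j$ for every supplier $j$.
\end{lemma}

\begin{proof}
Every $i\in M_j$ satisfies $w_{ij}g_{ijD_i}=\sigma_{ijD_i}+\theta_j(w_{ij}+1/k_j)$. Hence
\begin{equation}\label{eq:Rj}
R_j-\theta_j=\sum_{i\in M_j}\frac{\sigma_{ijD_i}}{1+w_j(M_j)}-\theta_j\cdot\frac{1-|M_j|/k_j}{1+w_j(M_j)}.
\end{equation}
Let $h(A)=\one\{|A|<k_j\}/(1+w_j(A))$, which is nonincreasing in $A$. The subtracted term in \eqref{eq:Rj} is at most $\theta_jh(A_j)$.

If $i\in A_j$ and $|A_j\setminus\{i\}|<k_j$, then $M_j=A_j$. In this case, $1+w_j(M_j)\le(1+w_{ij})(1+w_j(A_j\setminus\{i\}))$. Therefore, in every realization, customer $i$ contributes at least
\[
\frac{\one\{j\in M_i\}\,\sigma_{ijD_i}}{1+w_{ij}}\cdot h(A_j\setminus\{i\})
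\]
to the sum in \eqref{eq:Rj}. The two factors are independent. The first has expectation at least $\sum_Ds_{ijD}\sigma_{ijD}/(1+w_{ij})$, and the second is at least $h(A_j)$. Summing over $i$ and using \eqref{eq:theta}, the sum in \eqref{eq:Rj} has expectation at least $\theta_j\ex{h(A_j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
We have $w_{ij}g_{ijD}\le\sigma_{ijD}+\theta_j(w_{ij}+1/k_j)$ for all $i$, $j$ and $D$. By \eqref{eq:theta} and the last constraint of \eqref{clp}, it follows that $\opt\eqref{clp}\le2\sum_j\theta_j$. Lemmas~\ref{lem:clp} and~\ref{lem:card} show that our expected reward is at least
\[
\frac{\sum_j\theta_j}{1+\eps}\ge\frac{\opt^{\mathrm{sim}}}{2(1+\eps)^2}\ge\left(\frac12-\eps\right)\cdot\opt^{\mathrm{sim}}.\qedhere
\]
\end{proof}

\section{Conclusions}

Under the Unique Games Conjecture, the approximation threshold of two-way choice-based matching with pairwise rewards is exactly $\frac12$. Three questions remain.

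\paragraph{General single-menu markets.}
Is $\frac12$ attainable regardless of eagerness? When an inbox and a browsing menu are merged into one MNL choice, a large menu suppresses the acceptance of requests with small weights. Program \eqref{lp} does not account for this effect.

\paragraph{A prescribed order of play.}
Our reduction does not apply to the one-way and simultaneous models, and we have not determined their thresholds.

\paragraph{Markets without sides.}
Lemma~\ref{lem:ub} and Theorem~\ref{thm:hard} carry over to non-bipartite markets. The algorithm, however, relies on the two sides to keep chains of requests short, which is what makes Claim~\ref{clm:repel} applicable. It would be interesting to attain $\frac12$ on general graphs.

\appendix

\section{Additional Proofs from Section~\ref{sec:alg}}

\subsection{Proof of Claim~\ref{clm:repel}}\label{app:repel}

Fix a supplier $j$ and a nonincreasing function $\psi$ of $(I_\ell)_{\ell\ne j}$. We generate the inboxes in two independent stages.

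First, draw the inbox $B$ of $j$, to which customers belong independently. Second, for each customer $k$, draw a fallback outcome $d_k\in(\cS\setminus\{j\})\cup\{0\}$ from her distribution conditioned on not joining the inbox of $j$. Here $0$ means that she joins no inbox, and we set $d_k=0$ if the conditioning event has probability zero. The inbox of a supplier $\ell\ne j$ is then $\{k\notin B:d_k=\ell\}$. This procedure produces the correct joint distribution.

By assumption, $f(B)=\ex{I_j\mid B}$ is nonincreasing in $B$. Now fix the fallback outcomes and enlarge $B$. Every other inbox can only shrink, so each $I_\ell$ with $\ell\ne j$ becomes at least as likely to equal $1$. These indicators are conditionally independent, so the conditional expectation of $\psi$ cannot increase. Averaging over the fallback outcomes shows that $F(B)=\ex{\psi\mid B}$ is nonincreasing as well.

Given $B$, the indicator $I_j$ is independent of the others. The inequality of \citet{Harris60} states that two nonincreasing functions of independent indicators have nonnegative covariance. Therefore,
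\[
\ex{I_j\psi}=\ex{f(B)F(B)}\ge\ex{f(B)}\cdot\ex{F(B)}=\ex{I_j}\cdot\ex{\psi}.
\]

\section{Additional Proofs from Section~\ref{sec:hard}}

\subsection{Proof of Claim~\ref{clm:order}}\label{app:order}

Fix an ordering of the agents. For sides $P,Q\in\{\cC,\cS\}$, define
\[
F_{PQ}=\sum_{g\ne h}\omega'_{gh}\cdot\Pr[\text{a random $P$-copy of $g$ precedes a random $Q$-copy of $h$}],
\]
where the two copies are uniform and independent. The forward weight of the ordering equals $\frac12(F_{\cC\cS}+F_{\cS\cC})$.

Choosing one copy of every vertex induces an ordering of $V$. If each vertex independently picks a uniform customer copy, the induced ordering has expected value $F_{\cC\cC}$. By \eqref{eq:range}, $F_{\cC\cC}\ge\frac12-3\gamma$, and likewise $F_{\cS\cS}\ge\frac12-3\gamma$.

If each vertex instead picks uniformly among all of its $2N$ copies, then \eqref{eq:range} gives
\[
\tfrac14\left(F_{\cC\cC}+F_{\cS\cS}+F_{\cC\cS}+F_{\cS\cC}\right)\le\tfrac12+\gamma.
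\]
Hence $F_{\cC\cS}+F_{\cS\cC}\le2+4\gamma-(1-6\gamma)=1+10\gamma$, and the forward weight is at most $\frac12+5\gamma$.

\end{document}
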